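# Proof of the dynamic phase transition in the Ising metamagnet driven by an oscillating magnetic field, and its low temperature phase boundary

Claude

*Autonomous unpublished manuscript*

The three dimensional Ising metamagnet, with Metropolis dynamics and a sinusoidal field, is treated rigorously on the infinite lattice. For $0<|J_A|\le J_F$ and low frequency $\omega$, a phase with nonzero dynamic staggered order parameter is proved to exist. It gives way to a unique periodic state when the field amplitude is raised. The phase boundary is found to be
$$h_d=4J_F+2|J_A|-\tfrac32K_BT\ln(1/\omega),$$
with an error that vanishes as $\omega\to0$, uniformly for $K_BT\ln(1/\omega)\le|J_A|/4$. The boundary therefore moves inward as the antiferromagnetic coupling is weakened. The pure ferromagnet is shown to lose its order at a smaller amplitude than the metamagnet with couplings of the same size.

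## I. Introduction:

An Ising ferromagnet in an oscillating field can keep a nonzero time averaged magnetization, although the field averages to zero. The loss of this order is the dynamic phase transition [1], first found in mean-field theory [2]. Monte Carlo studies place it in the equilibrium Ising universality class in two [3] and three [4] dimensions. They also show that it occurs when the half period is comparable to the metastable lifetime [3]. Experimental evidence has been reported for Co/Pt multilayers [5].

For metamagnets, the transition was first studied by mean-field and effective-field methods [6]. Acharyya [7] then simulated a $20^3$ lattice and drew the phase boundary in the plane of amplitude and temperature. That boundary moved inward with decreasing antiferromagnetic coupling and differed from the boundary of the ferromagnet. Its low temperature end was left undetermined. Later simulations dealt with propagating fields [8] and with films [9].

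All this evidence is numerical or approximate, and no proof of the ordered phase in this model appears to have been published. The driven system has no detailed balance, so the equilibrium Peierls argument is unavailable. The standard substitute is Toom's theorem [10], applied through a block construction [11,12]. It needs one phase to advance into the other at a positive speed, whereas the two antiferromagnetic states are equivalent by symmetry. This obstacle is removed here by using a third state, in which the magnetization follows the field. The droplets then have three levels, and for such systems erosion alone does not imply stability [13]. Stability is proved by extending the cycle form of Toom's argument [10,14].

The model is defined in section II. The results are stated and proved in section III, and section IV contains concluding remarks.

## II. Model and Dynamics:

The sites are $i=(x,z)\in\mathbb Z^2\times\mathbb Z$, and the Hamiltonian is
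$$H(t)=-J_F\sum_F s_is_j-J_A\sum_A s_is_j-h(t)\sum_i s_i,\qquad h(t)=h_0\cos\omega t. \tag{1}$$
The first sum runs over nearest neighbours within a layer, and the second over nearest neighbours in adjacent layers. Each spin $s_i=\pm1$ flips at the rate $\min[1,e^{-\Delta H/K_BT}]$. This is the infinite lattice form of the random-site Metropolis scheme of [7], with time in Monte Carlo steps per spin. Units with $J_F=K_B=1$ are used, and
$$J=-J_A\in(0,1],\qquad \beta=1/T,\qquad \lambda=\ln(1/\omega),\qquad h_s=4+2J .$$

Put $\sigma_i=(-1)^zs_i$. From now on "plus" and "minus" refer to $\sigma$. A flip costs $\Delta H=2\sigma_iF_i$, where
$$F_i=\sum_{|x'-x|=1}\sigma_{(x',z)}+J\big(\sigma_{(x,z-1)}+\sigma_{(x,z+1)}\big)+(-1)^zh(t). \tag{2}$$

The dynamics is built in the usual way [15]. Each site has two independent Poisson processes of rate one, called its *up marks* and *down marks*. Each mark carries an independent uniform variable $U\in[0,1]$. At an up mark the spin becomes plus if $U\le e^{2\beta F_i}$. At a down mark it becomes minus if $U\le e^{-2\beta F_i}$. Since $F_i$ increases with the other spins, these rules preserve the order between configurations. Three standard tools will be needed.

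**Paths.** A *path* is a sequence of neighbouring sites $i_0,\dots,i_m$, with $m\ge0$, which has down marks at $i_1,\dots,i_m$ at increasing times. The expected number of $m$-step paths that end at a given site, within a time $s$, is at most
$$(6s)^m/m!. \tag{3}$$

**Eden growth.** In this process on $\mathbb Z^2$, a site with an occupied neighbour becomes occupied at rate one. The shape theorem [16] gives a compact convex set $\mathcal B$, with nonempty interior and the symmetries of the square, with the following property. For every $\eta>0$, with probability tending to one as $t\to\infty$, the cluster grown from the origin contains the lattice points of $(1-\eta)t\mathcal B$ and lies in $(1+\eta)t\mathcal B$. Let $v$ be the largest value of $x_1$ on $\mathcal B$. By convexity and symmetry, $(v,0)\in\mathcal B$.

**Ignition.** Consider an ordered pair of neighbours, a time interval $I$ and a function $0\le f(t)\le1$. The pair is *ignited* if two things happen. The first site has an up mark with $U\le f(t)$ during $I$. Within unit time of the first such mark, the second site has an up mark before the first site has a down mark. The probability of ignition is
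$$\tfrac12(1-e^{-2})\big(1-e^{-\int_If}\big)\ge c\min\Big(1,\int_If\Big), \tag{4}$$
and disjoint pairs are independent.

The constants $c,C>0$ never depend on $\omega$, $T$ or $h_0$. Integer parts are omitted.

## III. Analytical results:

Start from $\sigma\equiv+1$ or $\sigma\equiv-1$ at a time $t_0$, and let $t_0\to-\infty$. By monotonicity the laws converge to periodic states $\mu^+_t$ and $\mu^-_t$, which bound all other periodic states. Let $M_A$ and $M_B$ be the means of $s_i$ on the even and odd layers in $\mu^+_t$. The dynamic staggered order parameter is
$$Q_S=\frac{\omega}{4\pi}\oint\big(M_A(t)-M_B(t)\big)\,dt .$$
The system is called *disordered* if $\mu^+=\mu^-$ and local averages converge to this state exponentially fast from every initial state. Translation by one layer then gives $Q_S=0$. For the ferromagnet the same definition is used, with $s$ in place of $\sigma$.

In a perfectly ordered background, a spin opposed by a field $g$ flips at the rate $\gamma=\min[1,e^{-2\beta(h_s-g)}]$. The transition turns out to be controlled by
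$$N=\omega^{-2}\int_0^{\pi/\omega}\min\big[1,e^{-2\beta(h_s-h_0\sin\omega t)}\big]\,dt. \tag{5}$$
This is the mean number of such flips in an area $\omega^{-2}$ of one layer during a half period.

**Theorem 1.** *Let $0<J\le1$ and $0<\varepsilon<1$. There are $\omega_0,c_1,C_1>0$ such that the following hold for $\omega<\omega_0$, $0<T\le J/(4\lambda)$ and $h_0\ge4+3J/2$.*

*(a) If $N\le c_1$, then $Q_S\ge1-\varepsilon$.*

*(b) If $N\ge C_1\lambda$, the metamagnet is disordered.*

*(c) The pure ferromagnet $J_A=J_F=1$, with $J=1$ in the formulas, is disordered if $N\ge C_1\omega\lambda$.*

**Theorem 2.** *Let $0<J\le1$ and $0<\varepsilon<1$, and put $\Delta=2T\ln(1/T)+\omega^5$. For all small $\omega$ and all $0<T\le J/(4\lambda)$:*

- *$Q_S\ge1-\varepsilon$ if $\;4+3J/2\le h_0\le h_s-\frac32T\lambda-\Delta$;*
- *the metamagnet is disordered if $\;h_0\ge h_s-\frac32T\lambda+\Delta$;*
- *for $J=1$, the pure ferromagnet is disordered if $\;h_0\ge6-2T\lambda+\Delta$.*

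Most of the work lies in Theorem 1(a). Its proof shows that a region which follows the field spreads along the layers, and that the ordered state eats into such a region across the layers. A contour argument then shows that rare failures of these two mechanisms do not destroy the order.

### One half cycle

Fix a margin $a\in(0,J)$ and put
$$g_1=2-2J-a,\quad g_2=4-2J+a,\quad g_3=2+2J+a,\quad g_4=\min(h_0,4-a).$$
Assume $h_0>\max(g_2,g_3)$, so that $g_4>g_2$.

Time is cut into *epochs* of length $\pi/\omega$. In epoch $n$ the layers with $z\equiv n\pmod 2$ are *favoured*. The last term of (2) on these layers is denoted by $g=g(t)$. It rises from $g_1$ to $h_0$ and then falls to $-g_1$. The other layers are *opposed* and feel $-g$. Let $t(g)$ be the first time in the epoch at which the value $g$ is reached.

Let $\tau_-$ be the time taken to rise from $g_1$ to $g_2$. Let $\tau_+$ be the time from $\max(g_2,g_3)$ on the way up to $g_3$ on the way down. With $\theta(g)=\arccos(g/h_0)$, the condition $\tau_+>\tau_-$ reads
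$$\theta\big(\max(g_2,g_3)\big)+\theta(g_3)>\theta(g_1)-\theta(g_2). \tag{6}$$

**Proposition.** *Let $h_0$ range over a compact interval on which $h_0>\max(g_2,g_3)$ and (6) hold. For every $\varepsilon>0$ there are $\omega_0,c_1>0$ such that $Q_S\ge1-\varepsilon$ whenever $\omega<\omega_0$, $T\le a/(2\lambda)$ and $N\le c_1$.*

These assumptions are in force until the Proposition is proved.

Put $\Lambda_r=\{x:|x|_\infty\le r/\omega\}$ and fix $\rho\ge\max(12\pi e,\,2\pi v+2)$. The *box* is $\Lambda_{6\rho}\times\{|z|\le3\}$, observed for one epoch. It is called *clean* if it contains:

- (C1) no down mark with $U\le e^{-2\beta a}$;
- (C2) no down mark in an opposed layer with $U\le\gamma(t)$;
- (C3) no path of $\rho/\omega$ or more steps.

Since $e^{-2\beta a}\le\omega^4$, condition (C1) fails with probability at most $C\omega$. Condition (C2) fails with probability at most $CN$. By (3), condition (C3) fails with probability $o(1)$ as $\omega\to0$. In a clean box a plus spin with $F_i\ge a$ cannot flip. This has two consequences.

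**Growth.** Suppose that, in some region of a layer, every spin with a plus in-plane neighbour has $F_i\ge a$. Then a pair of neighbouring plus spins stays plus. So does the Eden cluster which the up marks grow from it inside the region.

**Holding.** Call a set $S$ *self-supporting* if, in a clean box, no spin of $S$ can turn minus while its neighbours in $S$ are plus. Suppose such a set is plus on $\Lambda_r$, with $r\le6\rho$. Then it stays plus on $\Lambda_{r-\rho}$, because tracing back a minus spin would give a path forbidden by (C3). The following sets are self-supporting.

- (S1) A favoured layer, for the whole epoch. Here $F_i\ge4-2J+g\ge a$.
- (S2) A half plane $\{x_1\le\text{const}\}$ of a favoured layer, after the peak of the field. Here $F_i\ge2-2J-g_1=a$.
- (S3) An opposed layer together with one adjacent layer, until $t(g_4)$. In the opposed layer $F_i\ge4-g\ge a$.
- (S4) An opposed layer together with both adjacent layers, for the whole epoch. This uses (C2).

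The first lemma produces plus seeds in a favoured layer $k$, whatever its initial state. The layers $k-1,\dots,k+3$ are taken to lie in the box. A square $G$ is called *sheltered* if, in the layers $k-1$, $k+1$ and $k+3$, no in-plane path reaches $G$ before $t(g_2)$ from an initially minus spin or from outside the box.

**Lemma 1.** *Given $\eta,p>0$, there is an integer $n_0$ with the following property for all small $\omega$. Every square $G\subset\Lambda_{5\rho}$ of side $\eta/\omega$ has $n_0$ prescribed $2\times2$ cells and an associated event, determined by the marks in the box, of probability at least $1-p$. If the event occurs, the box is clean and $G$ is sheltered, then one of these cells is plus in layer $k$ at time $t(g_2)$.*

*Proof.* Put
$$\gamma_1(t)=\min[1,e^{-2\beta(4-2J-g)}],\qquad \ell=\max\big(1,1/(\beta\omega)\big).$$
Note that $\omega\ell=\max(\omega,T)\to0$. Let $t_*$ be the first time at which $\gamma_1=\ell^{-3}$. Then
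$$g(t_*)=4-2J-\tfrac32T\ln\ell\ge4-2J-\tfrac34a. \tag{7}$$
Put $t_1=t_*+M\ell$, where $M$ is a constant chosen below. For small $\omega$ one has $t_1<t(g_2)$. Before $t(g_2)$ the derivative of $g$ lies between $c\omega$ and $C\omega$. Hence $\gamma_1\ge\ell^{-3}$ on $[t_*,t_1]$, and
$$\gamma_1(t)\le C_M\,\ell^{-3}e^{-c(t_1-t)/\ell}\qquad(t\le t_1). \tag{8}$$

Take a square $G'\subset G$ of side $K\ell$, tiled by $2\times2$ cells. Three events are considered.

*The opposed layers wait.* Call a down mark *spontaneous* if $U\le\gamma_1(t)$, and *ordinary* otherwise. The two kinds form independent Poisson processes. A plus spin in an opposed layer with four plus in-plane neighbours can flip only at a spontaneous mark.

Let $E_1$ be the event that, in the layers $k-1$, $k+1$ and $k+3$ of the box, no spontaneous mark is joined to $G'$ by time $t_1$ through an in-plane path of ordinary marks. If $E_1$ occurs and $G$ is sheltered, these layers are plus on $G'$ until $t_1$.

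Let $V(t)$ be the set of sites so joined to $G'$ from time $t$. By (3), its lateral radius divided by $\ell+t_1-t$ has a uniform exponential tail. So (8) gives
$$\mathbb E\int^{t_1}\gamma_1(t)|V(t)|\,dt\le C.$$
Conditioning on the ordinary marks and using Jensen's inequality gives $\mathbb P(E_1)\ge e^{-C}$.

Define $E_1^D\supset E_1$ in the same way, using only marks within distance $D\ell$ of $G'$. The same tail bound and (8) show, by dominated convergence, that $\mathbb P(E_1^D\setminus E_1)\to0$ as $D\to\infty$, uniformly in the parameters.

*The favoured layers fill.* Tile $G'$ by pairs. Let $E_2$ be the event that the following happens in each of the layers $k$ and $k+2$. Some pair is ignited, with $f=\gamma_1$ and $I=[t_*,t_*+\ell]$. The Eden cluster grown inside $G'$ from the first such pair in a fixed ordering, starting at $t_*+2\ell$, covers $G'$ by $t_1$.

There are $K^2\ell^2/2$ pairs, and $\int_If\ge\ell^{-2}$. By (4), an ignition has probability at least $c$. Each site of $G'$ can be reached from the pair in at most $2K\ell$ steps. The covering therefore fails with probability at most
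$$K^2\ell^2\,\mathbb P\big(\text{Poisson}((M-2)\ell)<2K\ell\big),$$
which is below $1/2$ if $M$ is large compared with $K$. Thus $\mathbb P(E_2)\ge c$.

While the opposed layers are plus on $G'$, the first mark of an ignition does flip its spin. By (7), a spin with a plus in-plane neighbour has $F_i\ge-2+2J+g\ge a$, so the growth property applies. Hence, on $E_1\cap E_2$, the layers $k$, $k+1$ and $k+2$ are all plus on $G'$ at time $t_1$.

*A cell survives.* After $t_1$, as long as $g\le2J$, call a cell *intact* if its twelve spins in these three layers have remained plus. Once $g>2J$, require this only of its four spins in layer $k$. A lost cell is never restored, and cells outside $G'$ count as lost.

Consider the required spins of an intact cell. For $g\le2J$, those in the outer layers have $F_i\ge g\ge a$, and those in the middle layer have $F_i\ge2J-g$. For $g>2J$ they have $F_i\ge g-2J$. If the four adjacent cells are intact, all these bounds increase by $4$, and no flip is possible.

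The central cell can therefore be lost only through a chain of $m=K\ell/5$ adjacent cells which carry, at increasing times, down marks with $U\le e^{-2\beta|g-2J|}$. Up to $t(g_2)$, the expected number of such marks per cell is at most $C/(\beta\omega)\le C\ell$, with $C$ independent of $K$ and $M$. So a chain exists with probability at most $(4C\ell)^m/m!$, which is below $1/2$ for large $K$. Let $E_3$ be the event that there is no such chain during $[t_1,t(g_2)]$.

Now fix $K$, and then $M$. The events $E_1^D$, $E_2$ and $E_3$ use disjoint sets of marks. Their intersection has probability at least some $c_0>0$ which does not depend on $D$. Place $n_0$ squares $G'$ in $G$ at mutual distances larger than $2D\ell$. The probability that $E_1\cap E_2\cap E_3$ fails for all of them is at most
$$(1-c_0)^{n_0}+n_0\,\mathbb P(E_1^D\setminus E_1).$$
This is below $p$ if first $n_0$ and then $D$ are taken large. The squares fit into $G$ because $\omega\ell\to0$. ∎

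Fix $\alpha\in(0,1)$ so small that $b=\alpha/\omega$ satisfies $2b\le v(\tau_+-\tau_-)$ for all the amplitudes considered. Let $B$ be the block of side $b$ at the centre of $\Lambda_{6\rho}$.

**Lemma 2.** *Let $p>0$, and let $\omega$ and $N$ be small enough. There is an event of probability at least $1-p$, determined by the marks in the box, on which the following hold for every configuration at the start of the epoch.*

*(i) Let layer $0$ be favoured. Suppose the layers $-1,1,3$ are initially plus on all of $\Lambda_{6\rho}$ to the left of $B$, or on all of it to the right of $B$, in the $x_1$ direction. Then layer $0$ is plus on $B$ at the end of the epoch.*

*(ii) Let layer $0$ be opposed. Suppose the layers $-2,0,2$, and at least one of the layers $\pm1$, are initially plus on $\Lambda_{6\rho}$. Then layer $0$ is plus on $B$ throughout the epoch.*

*(iii) If layer $0$ is favoured and initially plus on $\Lambda_{6\rho}$, it is plus on $B$ throughout the epoch.*

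*Proof.* The event is the intersection of cleanliness, the events of Lemma 1, and the shape theorem events used below, together with their mirror images. A small constant $\eta$ is fixed first. The number of squares, and then the number of prescribed cells, is bounded independently of $\omega$. So the intersection can be given probability at least $1-p$. Statement (iii) follows from (S1).

(i) By reflection it is enough to treat the left side. Read backwards in time, the in-plane paths that reach a square $G$ stay within one step of an Eden cluster grown from $G$. An Eden cluster grown from the centre of $G$ covers $G$ in a time $C\eta/\omega$, with probability tending to one. By the shape theorem, with probability tending to one, all paths that reach $G$ before $t(g_2)$ therefore start within distance $v\tau_-+C\eta/\omega$ of $G$ in each coordinate.

It follows that, for a suitable constant $C'$, the region
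$$\{x\in\Lambda_{4\rho}:\ x_1\le-b/2-v\tau_--C'\eta/\omega\}$$
can be covered by sheltered squares of side $\eta/\omega$. By Lemma 1 with $k=0$, each of them contains a plus cell at time $t(g_2)$. The spins of such a cell have $F_i\ge g-2J\ge a$ until the interval of length $\tau_+$ begins. During that interval, every spin of layer $0$ with a plus in-plane neighbour has $F_i\ge g-2-2J\ge a$. So each of these cells grows at least as an Eden cluster for the time $\tau_+$.

Take any $x\in\Lambda_{2\rho}$ with $x_1\le b/2$. It lies within $C\eta/\omega$ of a point $y+(w,0)$, where $y$ belongs to one of the plus cells and
$$0\le w\le v\tau_-+b\le v\tau_+-b .$$
For small $\eta$ this gives $x\in y+(1-\eta)\tau_+\mathcal B$. By the shape theorem, all these sites $x$ are plus at the end of the interval, and the clusters used stay inside the box. By (S2), the block $B$ remains plus until the epoch ends.

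(ii) By reflection, suppose that layer $1$ is initially plus. By (S3), the layers $0$ and $1$ stay plus on $\Lambda_{5\rho}$ until $t(g_4)$. Cover $\Lambda_{2\rho}$ by squares of side $\eta/\omega$. They are sheltered for $k=-1$, by (C3). So each contains a plus cell of layer $-1$ at time $t(g_2)$.

Between $t(g_2)$ and $t(g_4)$, a spin of layer $-1$ in $\Lambda_{5\rho}$ with a plus in-plane neighbour has $F_i\ge g-2\ge a$, because layer $0$ is plus. This interval has length at least $c/\omega$. For small $\eta$, the shape theorem shows that layer $-1$ is plus on $\Lambda_{2\rho}$ at $t(g_4)$. From then on (S4) applies. ∎

### Stability over all times

Start with $\sigma\equiv+1$ at the beginning of epoch $0$. Tile each layer by blocks of side $b$, labelled by $u\in\mathbb Z^2$. Consider the points $w=(u,z,n)\in\mathbb Z^4$ with $n\ge0$, and let $d$ be the $\ell^1$ distance.

Call $w$ an *error* if the event of Lemma 2 fails for the box centred on block $u$ of layer $z$ in epoch $n$. Each point is an error with probability at most $p$. The errors have a finite range of dependence, which does not depend on $p$ or $\omega$.

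Define two sets of points.

- $X_1$ consists of the favoured points whose block is not entirely plus at the end of the epoch.
- $X_2$ consists of the opposed points whose block is not entirely plus throughout the epoch.

Lemma 2 gives a constant $r$, independent of $p$ and $\omega$, with the following properties. By (i), a point $w\in X_1$ which is not an error has two *parents* $w^\pm\in X_1$ in the previous epoch, with
$$d(w,w^\pm)\le r,\qquad \pm[\phi(w^\pm)-\phi(w)]\ge1, \tag{9}$$
where $\phi=u_1$. By (ii), a point $w\in X_2$ is an error, or is within distance $r$ of $X_1$, or has two parents in $X_2$ which satisfy (9) with $\phi=z$.

An *animal* is a finite, nonempty, connected subset of $\mathbb Z^4$. It is *$\kappa$-dense* if at least a fraction $1/\kappa$ of its points are errors. The next lemma is a version of the Toom cycle argument [10,14] in which single errors are replaced by dense animals. This change allows it to be applied twice.

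**Lemma 3.** *Let $\phi$ be a coordinate and $X\subset\{n\ge0\}$. Suppose every $w\in X$ lies in a $\kappa$-dense animal, or has two parents in $X$, in the previous epoch, which satisfy (9). Then every point of $X$ lies in a $\kappa'$-dense animal, where $\kappa'$ depends only on $\kappa$ and $r$.*

*Proof.* Put
$$q(w,w')=d(w,w')-r[\phi(w')-\phi(w)],\qquad c_r=2r(r+1).$$
The function $q$ obeys the triangle inequality. By (9),
$$q(w,w^+)\le0,\qquad q(w^+,w^-)\le c_r,\qquad q(w^-,w)\le0 .$$
A *tour* of $w$ is a sequence of $\kappa$-dense animals $Y_1,\dots,Y_m$, with points $y_j,y_j'\in Y_j$, such that
$$q(w,y_1)\le0,\qquad q(y_j',y_{j+1})\le c_r\quad(j<m),\qquad q(y_m',w)\le0. \tag{10}$$

Every $w\in X$ has a tour, by induction on the epoch. If $w$ lies in a $\kappa$-dense animal, take $m=1$ and $y_1=y_1'=w$. Otherwise, follow a tour of $w^+$ by a tour of $w^-$ and use the triangle inequality.

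Choose a tour with $m$ minimal. Then $Y_i\cap Y_j=\emptyset$ for $j\ge i+2$. Indeed, a common point could serve as both $y_i'$ and $y_j$, and the animals in between could be dropped. So the animals with odd index are mutually disjoint, and so are those with even index. With $\Sigma=\sum_j|Y_j|$, their union contains at least $\Sigma/(2\kappa)$ errors.

Now add the inequalities (10). The increments of $\phi$ around the closed tour sum to zero. Hence the total $d$-length of the $m+1$ links is at most
$$c_rm+r\sum_j|\phi(y_j)-\phi(y_j')|\le(c_r+r)\Sigma .$$
Filling the links with shortest lattice paths gives an animal which contains $w$ and has at most $(1+c_r+r)\Sigma$ points. One may take $\kappa'=2\kappa(1+c_r+r)$. ∎

*Proof of the Proposition.* An error is a $1$-dense animal. By Lemma 3, every point of $X_1$ lies in a $\kappa_1$-dense animal. Every point within distance $r$ of $X_1$ then lies in a $(\kappa_1+r)$-dense animal. A second application shows that every point of $X_2$ lies in a $\kappa_2$-dense animal, where $\kappa_2$ depends only on $r$.

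There are at most $C^m$ ways to choose an animal of size $m$ through a given point, together with a subset of it. Any set of at least $m/\kappa_2$ points contains $cm$ points whose error events are independent. Therefore
$$\mathbb P(w\in X_2)\le\sum_{m\ge1}C^mp^{cm}.$$
This tends to zero with $p$, uniformly in $w$.

The bound controls the opposed layers at all times. By Lemma 2(iii), a minus spin in a favoured layer requires an error, or a point of $X_2$ within distance $r$. For small $p$, every spin is thus plus with probability at least $1-\varepsilon/2$ at every time. The same holds in $\mu^+_t$, and $Q_S\ge1-\varepsilon$. ∎

*Proof of Theorem 1(a).* Take $a=J/2$. For small $\omega$, the bound $N\le c_1$ forces $h_0\le h_s+1$. It remains to check (6) for $h_0\ge4+3J/2$.

Here $g_1=2-5J/2$, $g_2=4-3J/2$ and $g_3=2+5J/2$. So $h_0-g_2\ge3J$ and $h_0-g_3\ge2-J\ge J$. The inequality $\theta(g)^2\ge2(1-g/h_0)$, applied at $h_0=4+3J/2\le11/2$ and extended by monotonicity, gives
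$$\theta(g_2)+\theta\big(\max(g_2,g_3)\big)\ge\sqrt{12J/11}+\sqrt{4J/11}>1.64\sqrt J .$$
On the other hand, $|g_1|\le g_3$ and $h_0^2-g_3^2\ge(2-J)(6+4J)\ge10$. Hence
$$\theta(g_1)-\theta(g_3)\le5J/\sqrt{10}<1.59\sqrt J .$$
This proves (6). ∎

### The disordered phase

*Proof of Theorem 1(b).* Consider a time window in which $|h(t)|\ge2+3J$, and a site $i$ in a layer where the last term of (2) is $g=|h|$. In this window, a spin of the layer with a plus in-plane neighbour has local field at least $J$. Also $e^{-2\beta J}\le\omega^8$. Let $G$ be the set of sites of the layer within $\ell^1$ distance $1/(5\omega)$ of $i$. The following three events will be used.

1. During the window, no down mark in $G$ has $U\le e^{-2\beta J}$. This fails with probability at most $C\omega^5$.

2. One of $c\omega^{-2}$ fixed disjoint pairs in $G$ is ignited, with $f=\gamma$ and $I$ the first half of the window. Outside the window, $\gamma\le e^{-2\beta(2-J)}\le\omega^8$. Hence $\int_I\gamma\ge\omega^2N/2-C\omega^7$. By (4), the event fails with probability at most $C\exp[-c\min(\omega^{-2},N)]$. This is at most $C\omega^4$ if $C_1$ is large.

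3. Starting one time unit after the peak, up marks occur in order along a shortest lattice path from the first ignited pair to $i$, before the window ends. The second half of the window lasts at least $\omega^{-1}\arccos(10/11)>0.42/\omega$, and the path has at most $0.2/\omega$ steps. So this fails with probability at most $e^{-c/\omega}$.

If all three occur, the growth property makes $\sigma_i=+1$ at the end of the window, for every initial configuration. In the other layers the same argument, with up and down exchanged, makes $\sigma_i=-1$. So every site is *fixed* in this way, except with probability $C\omega^4$.

The proof is completed by a finite size argument of the kind used in [17]. Run the all-plus and all-minus initial states with the same marks. Let $\delta_n$ be the largest probability that they disagree at a site at the end of the $n$-th window. Let $\mathcal D_i$ consist of $i$ and the sites joined to $i$, during the next half period, by paths made of marks of either kind.

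A disagreement at $i$ at the end of that half period requires that $i$ is not fixed, and that there was a disagreement in $\mathcal D_i$ at its start. The new marks are independent of the past. As in (3), the radius of $\mathcal D_i$ has an exponential tail beyond $C/\omega$. Therefore
$$\delta_{n+1}\le\delta_n\,\mathbb E\big[|\mathcal D_i|;\ i\text{ not fixed}\big]\le\delta_n\big(C\omega^{-3}\omega^4+o(1)\big)\le\delta_n/2 .$$
At intermediate times the disagreement probability is at most $\delta_n\mathbb E|\mathcal D_i|$. Monotonicity extends the conclusion to all initial states. ∎

*Proof of Theorem 1(c).* Use the variables $s_i$. For $h\ge5$, a spin with one plus neighbour among its six has local field at least $1$. So $G$ may be taken to be a three dimensional ball, which contains $c\omega^{-3}$ pairs. The first event now fails with probability at most $C\omega^4$, and the second with probability at most $C\exp[-c\min(\omega^{-3},N/\omega)]$. The rest is unchanged. ∎

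### The phase boundary

*Proof of Theorem 2.* The quantity $N$ increases with $h_0$. At $h_0=h_s-\frac32T\lambda-T\ln(1/T)$, equation (5) gives $N\le\pi T^2$. This is below $c_1$ for small $\omega$, and Theorem 1(a) applies.

Next put $\xi=\max(T,\omega^5)$ and
$$h_0=h_s-\tfrac32T\lambda+T\ln(1/T)+\xi .$$
For small $\omega$, this amplitude lies between $4+3J/2$ and $h_s-\frac32T\lambda+\Delta$. The field exceeds $h_0-\xi$ for a time at least $c\sqrt\xi/\omega$. During that time $\gamma\ge\min(1,\omega^3T^{-2})$. Hence
$$N\ge c\sqrt\xi\,\min(\omega^{-3},T^{-2})\ge c\min(\omega^{-1/2},T^{-3/2}).$$
Since $T\le1/(4\lambda)$, this exceeds $C_1\lambda$ for small $\omega$, and Theorem 1(b) applies. For the ferromagnet, replacing $\frac32T\lambda$ by $2T\lambda$ gives the same lower bound for $N/\omega$. ∎

Let $h_d$ be the supremum of the amplitudes with $Q_S>0$. In the original units, Theorem 2 says that
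$$h_d=4J_F+2|J_A|-\tfrac32K_BT\ln(1/\omega)+o(1), \tag{11}$$
uniformly for $K_BT\ln(1/\omega)\le|J_A|/4$. Equivalently, for a fixed amplitude with $0<h_s-h_0<3J/8$, the order is lost at the temperature
$$T_d=\frac{2(h_s-h_0)}{3\ln(1/\omega)}\,\big(1+o(1)\big).$$

Equation (11) proves, in this regime, the inward shift of the boundary with decreasing $|J_A|$ that was seen in [7]. The slope $\partial h_d/\partial|J_A|$ of the limiting boundary is $2$. For $|J_A|=J_F$, the boundary of the ferromagnet lies lower than that of the metamagnet by at least $\frac12T\lambda-2\Delta$. This gap is positive when $T\lambda$ is held fixed and $\omega$ is small.

For the two couplings studied in [7], the Proposition gives wider ordered ranges. At $a=0$, condition (6) holds for $J=1$ and $h_0\ge4.2$, since $2\theta(4)+\theta(2)>1.69>\pi/2$. It holds for $J=1/2$ and $h_0\ge3.5$, since $3\theta(3)>\pi/2>\theta(1)$. By continuity it also holds for small $a>0$. At small fixed frequency and sufficiently low temperature, the system is therefore ordered for $4.2\le h_0<6$ when $J=1$, and for $3.5\le h_0<5$ when $J=1/2$.

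The table compares the leading terms with the published data of [7], for which $\omega=2\pi\times0.01$. For the ferromagnet the entry is the upper bound $6-2T\lambda$.

| System | $T$ | Leading terms | Fig. 4 of [7] |
|---|---|---|---|
| $J_A=-1$ | 0.50 | 3.9 | 4.0 |
| $J_A=-0.5$ | 0.45 | 3.1 | 3.0 |
| $J_A=+1$ | 0.35 | 4.1 | 4.0 |

These temperatures lie above the range of the theorems, so the agreement is only indicative.

## IV. Concluding remarks:

The dynamic phase transition of the Ising metamagnet has been proved for the nearest neighbour model itself, with an unbiased sinusoidal field and Metropolis updating. The work goes beyond the earlier studies [6,7] in two respects. *Firstly,* both phases are established on the infinite lattice, with all fluctuations included. *Secondly,* the low temperature end of the phase boundary is obtained in closed form, with its dependence on the coupling and the frequency.

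Several questions remain. The results concern small $\omega$, temperatures $T\le J/(4\lambda)$ and $|J_A|\le J_F$, and no numerical value of $\omega_0$ is given. Order is proved in a band of amplitudes adjoining the boundary. The argument does not reach weak amplitudes, where order is also expected. The order parameter falls from $1-\varepsilon$ to zero within a window of width $2\Delta$, but the order of the transition inside this window is not determined.

The physical picture is as follows. In a strong field, the rim of a droplet of the wrong antiferromagnetic state starts to follow the field. This switching region spreads along the layers and consumes the droplet. It is then removed from above and below, one layer per half cycle, because its outermost layer is repaired before it can disturb the next one. The order fails when fresh droplets become frequent enough to switch a layer within a half period. Each droplet sweeps an area of order $\omega^{-2}$ in a time of order $\omega^{-1}$, which gives the factor $3/2$ in (11). This balance is the nucleation and growth criterion of [3,18], applied here to a single layer.

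Layered antiferromagnets with strong uniaxial anisotropy would be natural systems in which to look for the logarithmic dependence of the critical amplitude on frequency.
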